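\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\Dm}{\mathrm D_-}
\newcommand{\Dp}{\mathrm D_+}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dv}{\operatorname{Div}}
\newcommand{\Bog}{\operatorname{Bog}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hq}{(\mathrm H_q)}
\newcommand{\Pq}{(\mathrm P_q)}
\newcommand{\dual}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
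\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A collar criterion for the Stokes equations in $L_q$]{A necessary and sufficient condition for the $L_q$-theory of the Stokes equations on uniform $C^{2,1}$-domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the uniform $C^{2,1}$-domains on which the Stokes semigroup acts on $L_{q,\sigma}$. For no slip, and for Navier slip with any positive friction coefficient, this happens if and only if the Helmholtz projection maps $L_q$-fields supported in a collar of the boundary boundedly into $L_{q,\sigma}$. The semigroup is then analytic. A parallel criterion governs solvability of the resolvent problem. In every dimension $n\ge2$ we construct a uniformly smooth domain on which both criteria fail for all $q\ne2$, and for sector-like domains we find the exact range of $q$ for the semigroup. We also extend the well-posedness theorem of Hobus and Saal to Dirichlet conditions, remove its density hypothesis, and make it uniform in the friction coefficient.
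\end{abstract}

\maketitle

\section{Introduction}

Which unbounded domains admit an $L_q$-theory of the Stokes equations? We study this question for uniform $C^{2,1}$-domains $\Omega\subset\R^n$, $n\ge2$, for $1<q<\infty$, and for the system
\begin{equation}\label{eq:stokes}
\left\{\begin{array}{rll}
\partial_tu-\Delta u+\nabla p&=0&\text{in }(0,\infty)\times\Omega\\
\dv u&=0&\text{in }(0,\infty)\times\Omega\\
\alpha u+\cB u&=0&\text{on }(0,\infty)\times\pO\\
\nu\cdot u&=0&\text{on }(0,\infty)\times\pO\\
u|_{t=0}&=u_0&\text{in }\Omega.
\end{array}\right.
\end{equation}
Here $\nu$ is the outer normal, $0\le\alpha\le\infty$, and $\cB$ is a first order operator specified in Section~\ref{sec:notation}. With the tangential projection $\Pi_\tau$ and $\mathrm D_\pm(u)=(\partial_ku^i\pm\partial_iu^k)_{i,k}$, the third line covers
\begin{align*}
u&=0&&\text{(no slip)},\\
\alpha u+\Pi_\tau\Dp(u)\nu&=0&&\text{(Navier slip)},\\
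\alpha u+\Pi_\tau\partial_\nu u&=0&&\text{(Robin type)},\\
\Dm(u)\nu&=0&&\text{(perfect slip)}.
\end{align*}

The classical theory starts from the Helmholtz decomposition $L_q=L_{q,\sigma}\oplus G_q$. Geissert, Heck, Hieber and Sawada \cite{GHHS} showed that it suffices for the no slip problem on uniform $C^3$-domains. It fails on sector-like planar domains when $q$ is far from $2$, by work of Maslennikova and Bogovski\u{\i} \cite{MB}. Nevertheless Bolkart, Giga, Miura, Suzuki and Tsutsui \cite{BGMST} obtained an analytic no slip semigroup on these domains for all $q\ge2$. No global condition on $\Omega$ is needed if $L_q$ is replaced by $L_q\cap L_2$ for $q>2$ and by $L_q+L_2$ for $q<2$, see Farwig, Kozono and Sohr \cite{FKS}.

Our starting point is the paper of Hobus and Saal \cite{HS}. Their Theorem~3.4(ii) gives well-posedness of the resolvent problem for $\alpha<\infty$ under two hypotheses: a generalized Helmholtz decomposition
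\begin{equation}\label{eq:genH}
L_q=L_{q,\sigma}\oplus\cG\qquad\text{with a closed subspace }\cG\subset G_q,
\end{equation}
and density of $C_c^\infty(\overline\Omega)$ in $\widehat W^1_{q'}(\Omega)$. They leave the no slip case open. Kunstmann \cite{Ku} weakened the density hypothesis to an invariance property, which he verified for $n=2$ and for $q\notin(\frac n{n-1},2)$, and he proved a bounded $H^\infty$-calculus. His $L_q$-results for Navier slip retain a decomposition hypothesis and exclude no slip.

In the converse direction, a resolvent estimate for \emph{all} forces yields a decomposition of $L_q$ on letting $\lambda\to\infty$. See \cite[Theorem~3.8]{HS}, which adapts an argument of Shibata, and Shen \cite[Appendix~B]{Sh}. The semigroup only involves \emph{solenoidal} forces, for which this limit is trivial. Counterexamples with solenoidal forces are known on bounded Lipschitz domains \cite[Appendix~C]{Sh}, where the obstruction is the roughness of the boundary.

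We obtain the following results. Let $\PP$ be the Helmholtz projection of $L_2$ and let
\[
S_\rho=\{x\in\Omega:\operatorname{dist}(x,\pO)<\rho\}.
\]
Theorem~\ref{thm:gen} shows that \eqref{eq:genH} alone implies well-posedness, uniformly for $0\le\alpha\le\infty$. Theorems~\ref{thm:res} and~\ref{thm:sg} replace \eqref{eq:genH} by conditions which are both sufficient and necessary. For no slip, and for Navier or Robin conditions with $\alpha>0$, they say:
\begin{itemize}
\item The resolvent problem is solvable, with the usual estimate, for all $f\in L_{q,\sigma}$ and large $\lambda$ if and only if $L_q(S_1)\subset L_{q,\sigma}+G_q$.
\item The $L_2$-Stokes semigroup extends to a strongly continuous semigroup on $L_{q,\sigma}$ if and only if $\PP$ is bounded from $L_q(S_1)$ to $L_{q,\sigma}$.
\end{itemize}
It follows that uniform smoothness alone does not give an $L_q$-theory for any $q\ne2$ (Theorem~\ref{thm:counter}). On a sector-like domain of opening $\beta>\pi$ the semigroup exists exactly for $q>2/(1+\pi/\beta)$ (Theorem~\ref{thm:sector}).

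The proofs run as follows. Sections~\ref{sec:notation}--\ref{sec:time} contain notation and statements, and Section~\ref{sec:tools} collects tools. As in \cite{HS}, we begin with the Laplace resolvent subject to perfect slip. In Section~\ref{sec:local} we correct its boundary values by half space solutions. These are cut off with the help of Bogovski\u{\i}'s operator, using that the local pressure is small for large $\lambda$, an idea familiar from \cite{GHHS}. The resulting error is small and supported in a collar, so only collar fields have to be decomposed (Section~\ref{sec:suff}).

Necessity, proved in Section~\ref{sec:nec}, is the main step. Solenoidal forces concentrated in a layer of width $\lambda^{-1/2}$ let us prescribe the boundary vorticity of the solution up to a small error. By duality, a resolvent estimate therefore controls the boundary values of a smoothed version of $\PP h$. Kato's inequality carries this control into the collar. Section~\ref{sec:sg} treats the semigroup and Section~\ref{sec:ex} the examples.

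\section{Basic assumptions and notation}\label{sec:notation}

Throughout, $\Omega\ne\R^n$ is a uniform $C^{2,1}$-domain \cite[Definition~2.1]{HS}, the exponents $q,r,s$ lie in $(1,\infty)$, and $q'$ is the dual exponent. We use the same symbols for scalar and vector valued spaces, omit $\Omega$ from the notation, and extend elements of $L_q(S_\rho)$ by zero. We write $\dual fh=\int_\Omega f\cdot h$. The space $L_{q,\sigma}$ is the closure in $L_q$ of the divergence free test fields $C^\infty_{c,\sigma}$, and $G_q$ consists of the gradients that lie in $L_q$. Recall from \cite[Section~III.1]{Ga} that
\[
L_{q,\sigma}=G_{q'}^\perp,\qquad G_q=L_{q',\sigma}^\perp .
\]
The norms of $L_q$ and $W^m_q$ are $\|\cdot\|_q$ and $\|\cdot\|_{m,q}$. A set of integration is indicated after a semicolon. For $0<\theta<\pi$ and $\lambda\in\Sigma_\theta=\{\lambda\ne0:|\arg\lambda|<\theta\}$ we put
\[
[u]_{2,q}=\|(\lambda u,\sqrt\lambda\nabla u,\nabla^2u)\|_q,\qquad [g]_{1,q}=\|(\sqrt\lambda g,\nabla g)\|_q .
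\]
A prime on a vector selects its first $n-1$ components. The divergence $\Dv$ of a matrix is taken row by row, so that $\Dv\Dm(u)=\Delta u-\nabla\dv u$.

Fix a real matrix field $A\in W^1_\infty(\R^n)$ and set
\[
\cB u=\Dm(u)\nu+\Pi_\tau Au .
\]
This vector is tangential. For $\alpha=\infty$, an equation $\alpha a+b=c$ means $a=0$. Let $\cW\xi=\partial_\xi\nu$ be the Weingarten map. If $\nu\cdot u=0$ on $\pO$, tangential differentiation gives
\begin{equation}\label{eq:wein}
\Pi_\tau\partial_\nu u=\Dm(u)\nu-\cW u,\qquad \Pi_\tau\Dp(u)\nu=\Dm(u)\nu-2\cW u .
\end{equation}
Since $\cW$ is bounded and Lipschitz, all conditions listed in the introduction are included. Negative friction coefficients, which \cite{HS} also admits, can be put into $A$.

\begin{definition}\label{def:fric}
Let $M=\Pi_\tau(\alpha+A)\Pi_\tau$ if $\alpha<\infty$, and $M=\Pi_\tau$ if $\alpha=\infty$. The boundary condition is \emph{frictional} if there are $c_0,C_0>0$ such that all real tangent vectors $\xi$ of $\pO$ satisfy
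\begin{equation}\label{eq:fric}
\xi\cdot\cW\xi+C_0|M^T\xi||\xi|\ge c_0|\xi|^2 .
\end{equation}
\end{definition}

No slip is frictional, and so is $au+\Dm(u)\nu=0$ for every real $a\ne0$. For Navier slip we have $\cW=\frac12(\alpha-M)$ on tangent vectors, and for the Robin condition $\cW=\alpha-M$. Hence both are frictional for every $\alpha>0$, on every $\Omega$.

The two collar conditions involve a width $\rho>0$. If no width is mentioned, we mean that they hold for some $\rho$.

\begin{assumption}[condition $\Hq$]
$L_q(S_\rho)\subset L_{q,\sigma}+G_q$.
\end{assumption}

\begin{assumption}[condition $\Pq$]
There is $C$ such that $\PP F\in L_{q,\sigma}$ and $\|\PP F\|_q\le C\|F\|_q$ for all $F\in C_c^\infty(S_\rho)$.
\end{assumption}

Under $\Hq$, addition maps the Banach space $\{(f,\nabla\pi)\in L_{q,\sigma}\times G_q:f+\nabla\pi\in L_q(S_\rho)\}$ onto $L_q(S_\rho)$. So every $F\in L_q(S_\rho)$ can be written as
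\begin{equation}\label{eq:open}
F=f+\nabla\pi,\qquad f\in L_{q,\sigma},\qquad\|f\|_q+\|\nabla\pi\|_q\le C\|F\|_q .
\end{equation}
Under $\Pq$, the operator $\PP$ has a bounded extension $\PP_q:L_q(S_\rho)\to L_{q,\sigma}$. It agrees with $\PP$ on $L_2\cap L_q(S_\rho)$, and $I-\PP_q$ maps into $G_q$. Thus $\Pq$ implies $\Hq$.

\section{Main results for the resolvent problem}

Consider
\begin{equation}\label{eq:R}
\left\{\begin{array}{rll}
\lambda u-\Delta u+\nabla p&=f&\text{in }\Omega\\
\dv u&=0&\text{in }\Omega\\
\alpha u+\cB u&=\Pi_\tau g&\text{on }\pO\\
\nu\cdot u&=0&\text{on }\pO.
\end{array}\right.
\end{equation}
An \emph{$L_q$-solution} is a solution with $u\in W^2_q\cap L_{q,\sigma}$ and $\nabla p\in G_q$. The estimate of interest is
\begin{equation}\label{eq:E}
[u]_{2,q}+\|\nabla p\|_q\le C\bigl(\|f\|_q+[g]_{1,q}\bigr).
\end{equation}

\begin{theorem}\label{thm:gen}
Assume \eqref{eq:genH} and let $0<\theta<\pi$. There are $\lambda_0,C>0$, independent of $\alpha\in[0,\infty]$, with the following property. For $\lambda\in\Sigma_\theta$ with $|\lambda|\ge\lambda_0$, $f\in L_q$ and $g\in W^1_q$, problem \eqref{eq:R} has exactly one $L_q$-solution with $\nabla p\in\cG$, and this solution satisfies \eqref{eq:E}.
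\end{theorem}

\begin{theorem}\label{thm:res}
Each of the following statements implies the next.
\begin{enumerate}[\upshape(i)]
\item $\Hq$ holds for every width.
\item $\Hq$ holds for some width.
\item For each $0<\theta<\pi$ there are $\lambda_0,C>0$ such that \eqref{eq:R} has an $L_q$-solution satisfying \eqref{eq:E} whenever $\lambda\in\Sigma_\theta$, $|\lambda|\ge\lambda_0$, $f\in L_{q,\sigma}$ and $g\in W^1_q$.
\item There are a constant $C$ and arbitrarily large $\lambda>0$ such that for every $f\in L_{q,\sigma}$ and $g=0$ there is an $L_q$-solution with $\lambda\|u\|_q\le C\|f\|_q$.
\end{enumerate}
Under {\upshape(ii)}, the constants in {\upshape(iii)} can be chosen independently of $\alpha\in[0,\infty]$. If the boundary condition is frictional, all four statements are equivalent.
\end{theorem}

\section{Main results for the time dependent problem}\label{sec:time}

Let $\cD_q=\{u\in W^2_q\cap L_{q,\sigma}:\alpha u+\cB u=0\text{ on }\pO\}$. By Theorem~\ref{thm:gen} with $q=2$, the operator $\cA_2=\PP\Delta$ with domain $\cD_2$ generates an analytic semigroup on $L_{2,\sigma}$. This is the usual Stokes semigroup for \eqref{eq:stokes}. A semigroup on $L_{q,\sigma}$ is said to \emph{extend} it if the two agree on $L_{2,\sigma}\cap L_{q,\sigma}$.

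\begin{theorem}\label{thm:sg}
Each of the following statements implies the next.
\begin{enumerate}[\upshape(i)]
\item $\Pq$ holds for every width.
\item $\Pq$ holds for some width.
\item The Stokes semigroup extends to a strongly continuous analytic semigroup of angle $\pi/2$ on $L_{q,\sigma}$, whose generator has domain $\cD_q$.
\item The Stokes semigroup extends to a strongly continuous semigroup on $L_{q,\sigma}$.
\end{enumerate}
If the boundary condition is frictional, all four statements are equivalent.
\end{theorem}

\begin{theorem}\label{thm:counter}
For each $n\ge2$ there is a uniform $C^\infty$-domain in $\R^n$ on which $\Hq$ fails for every $q\ne2$. On this domain, for every frictional boundary condition and every $q\ne2$, all of the statements {\upshape(i)--(iv)} in Theorems~\ref{thm:res} and~\ref{thm:sg} fail.
\end{theorem}

\begin{theorem}\label{thm:sector}
Let $\Omega\subset\R^2$ be a simply connected $C^{2,1}$-domain which agrees, outside a disc, with a sector of opening $\beta\in(\pi,2\pi)$. For a frictional boundary condition, the Stokes semigroup extends to a strongly continuous semigroup on $L_{q,\sigma}$ if and only if
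\[
q>\frac2{1+\pi/\beta}.
\]
\end{theorem}

\begin{remark}
(a) If $\Omega$ does not contain arbitrarily large balls, then $\Omega=S_\rho$ for some $\rho$. On such domains the no slip semigroup exists on $L_{q,\sigma}$ precisely when $\PP$ is bounded from all of $L_q$ to $L_{q,\sigma}$.

(b) Friction cannot be omitted from the converse statements. By Lemma~\ref{lem:PS}, the perfect slip semigroup acts on $L_{q,\sigma}$ for every $\Omega$ and every $q$. For other non-frictional conditions we prove sufficiency only.
\end{remark}

\section{Preliminary tools for the proofs}\label{sec:tools}

If $u\in W^2_q$ and $z\in W^2_{q'}$ are tangential on $\pO$, integration by parts gives
\begin{equation}\label{eq:green}
\dual{\Delta u}z-\dual u{\Delta z}=\int_\pO\bigl(z\cdot\Dm(u)\nu-u\cdot\Dm(z)\nu\bigr).
\end{equation}

\begin{lemma}\label{lem:sol}
The following fields belong to $L_{q,\sigma}$:
\begin{enumerate}[\upshape(i)]
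\item every $u\in W^1_q$ with bounded support, $\dv u=0$, and $\nu\cdot u=0$ on $\pO$;
\item $\Dv K$, for every skew matrix field $K\in W^1_q$ with $K\nu=0$ on $\pO$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\nabla\phi\in G_{q'}$, then $\phi$ is of class $W^1_{q'}$ on bounded parts of $\Omega$. So a field with bounded support is in $L_{q,\sigma}$ once it annihilates $\nabla C_c^\infty(\overline\Omega)$. This proves (i). In (ii) we may assume that $K$ has bounded support, since cut-offs of $K$ converge in $W^1_q$. Then $\dual{\Dv K}{\nabla\phi}=\int_\pO K\nu\cdot\nabla\phi-\int_\Omega K:\nabla^2\phi=0$ for $\phi\in C_c^\infty(\overline\Omega)$.
\end{proof}

Let $\cD^{\rm PS}_q=\{u\in W^2_q:\nu\cdot u=0,\ \Dm(u)\nu=0\text{ on }\pO\}$. We use two results of \cite[Theorem~6.1 and Lemma~12.1]{HS}, which hold on every uniform $C^{2,1}$-domain for large $\lambda\in\Sigma_\theta$. First, the problem $(\lambda-\Delta)u=f$, $\nu\cdot u=0$, $\Dm(u)\nu=\Pi_\tau g$ is uniquely solvable in $W^2_q$, with
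\begin{equation}\label{eq:PS}
[u]_{2,q}\le C(\|f\|_q+[g]_{1,q}).
\end{equation}
For $g=0$ we write $u=R_\lambda f\in\cD_q^{\rm PS}$. Second, the scalar Neumann problem for $\lambda-\Delta$ is solvable in $W^2_q$ for all data in $L_q$.

Part (ii) of the next lemma is the invariance property of \cite{HS,Ku}, here without restriction on $\Omega$ or $q$.

\begin{lemma}\label{lem:PS}
Let finitely many exponents be given and let $\lambda\in\Sigma_\theta$ be large.
\begin{enumerate}[\upshape(i)]
\item $R_\lambda f$ does not depend on the exponent, and $\dual{R_\lambda f}h=\dual f{R_\lambda h}$ for $f\in L_q$, $h\in L_{q'}$.
\item $R_\lambda L_{q,\sigma}\subset L_{q,\sigma}$.
\item Every $k\in L_{q,\sigma}\cap G_q$ is harmonic and lies in $\cD_q^{\rm PS}$, and $\|k\|_{2,q}\le C\|k\|_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Symmetry follows from \eqref{eq:green}. Let $q<r$ and $f\in C_c^\infty$. The substitution $u=\exp(-\sqrt{1+|x|^2})\,w$ adds only lower order terms to the problem. By \eqref{eq:PS} and a Neumann series it has a solution $w\in W^2_r$. Then $u\in W^2_q\cap W^2_r$, and uniqueness and density give the claim.

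(ii) Let $f\in L_{q,\sigma}$ and $u=R_\lambda f$. By Lemma~\ref{lem:sol},
\[
\lambda u-\nabla\dv u=f+\Dv\Dm(u)\in L_{q,\sigma}.
\]
Testing with $\nabla\phi$, where $\phi\in W^2_{q'}$ and $\partial_\nu\phi=0$, gives $\dual{\dv u}{(\lambda-\Delta)\phi}=0$. Hence $\dv u=0$, and the displayed relation shows $u\in L_{q,\sigma}$.

(iii) For $z\in\cD_{q'}^{\rm PS}$ we have $\Delta z=\nabla\dv z+\Dv\Dm(z)\in G_{q'}+L_{q',\sigma}$, so $\dual k{\Delta z}=0$. Taking $z=R_\lambda h$ yields $k=\lambda R_\lambda k$.
\end{proof}

\subsection*{Normalization and charts}
Dilating $\Omega$ by a factor $L$ replaces $\lambda,\alpha,A,\rho$ by $L^{-2}\lambda$, $L^{-1}\alpha$, $L^{-1}A(\cdot/L)$, $L\rho$. It preserves the constants in \eqref{eq:open}, \eqref{eq:E} and \eqref{eq:PS}, the norm of $\PP_q$, the norms of the projections in \eqref{eq:genH}, and the property of being frictional. We may therefore choose a small $\kappa>0$, depending on these constants, on $n,\theta$ and on finitely many exponents, and then dilate so that the following holds.

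We have $\|A\|_{1,\infty}\le\kappa$. Let $(x_j)$ be a maximal $\frac12$-separated subset of $\pO$. In suitable Cartesian coordinates centred at $x_j$, the domain agrees in $(-20,20)^n$ with $\{x_n>\omega_j(x')\}$, where $\omega_j(0)=0$ and $\|\omega_j\|_{3,\infty;\R^{n-1}}\le\kappa$.

Put
\[
\Phi_j(y)=(y',y_n+\omega_j(y')),\qquad Q_\rho=(-\rho,\rho)^{n-1}\times(0,\rho),\qquad D_j^\rho=\Phi_j(Q_\rho),
\]
and let $\Gamma_j^\rho=\Phi_j((-\rho,\rho)^{n-1}\times\{0\})$. The $\Gamma_j^1$ cover $\pO$, the overlap of the $D_j^{10}$ is bounded in terms of $n$, and $D_j^\rho\subset S_\rho\subset\bigcup_iD_i^{\rho+1}$ for $\rho\le9$. Choose $\varphi_j\in C_c^\infty(B_1(x_j))$ with uniformly bounded derivatives and $\sum_j\varphi_j=1$ on $\pO$. For $\delta>0$ choose a smooth $\chi_\delta$ that equals $1$ on $S_{\delta/2}$, vanishes on $\Omega\setminus S_{3\delta/4}$, and satisfies $|\nabla^i\chi_\delta|\le C\delta^{-i}$ for $i\le2$.

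Let $J$ be the Jacobian matrix of $\Phi_j$. We transport fields and pressures by the Piola transform
\begin{equation}\label{eq:piola}
u\circ\Phi_j=JU=(U',U^n+\nabla'\omega_j\cdot U'),\qquad p\circ\Phi_j=P .
\end{equation}
It preserves the divergence and turns $\nu\cdot u=0$ into $U^n=0$. A tangent vector is determined by its first $n-1$ components. Hence, with $F=J^{-1}f\circ\Phi_j$ and $G=(\Pi_\tau g)'\circ\Phi_j$ (where $\nu$ is extended independently of $y_n$), problem \eqref{eq:R} takes the local form
\begin{equation}\label{eq:flat}
\begin{aligned}
\lambda U-\Delta U+\nabla P+E_1(U,P)&=F,&\dv U&=0&&(y_n>0),\\
\alpha U'-\partial_nU'+E_2U&=G,&U^n&=0&&(y_n=0).
\end{aligned}
\end{equation}
Here $E_1$ is linear in $U,\nabla U,\nabla^2U,\nabla P$, with coefficients of size $O(\kappa)$ in $L_\infty(\R^n_+)$. The operator $E_2$ is linear in $U,\nabla U$, with coefficients of size $O(\kappa)$ in $W^1_\infty(\R^n_+)$. Neither depends on $\lambda$ or $\alpha$. For $|\lambda|\ge1$ we thus have
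\begin{equation}\label{eq:pert}
\|E_1(U,P)\|_q+[E_2U]_{1,q}\le C\kappa\bigl([U]_{2,q}+\|\nabla P\|_q\bigr).
\end{equation}

\begin{lemma}\label{lem:fried}
For every $\rho>0$ and $w\in W^1_2$ we have $\|w\|_{2;S_\rho}\le C_\rho(\|\nabla w\|_2+\|w\|_{2;\pO})$.
\end{lemma}

\begin{proof}
For $\rho\le9$, integrate in the direction $y_n$ in each chart. For $\rho\ge4$, cover $S_{\rho+1}\setminus S_\rho$ by balls of radius $3$ with centres in this set and with bounded overlap. Each ball lies in $\Omega$ and contains a unit ball lying in $S_\rho$. Poincar\'e's inequality on these balls leads from $\rho$ to $\rho+1$.
\end{proof}

We need Bogovski\u{\i}'s operator for data that do not vanish at $y_n=0$.

\begin{lemma}\label{lem:bog}
There is a linear operator $\Bog$, independent of $q$, defined for $\zeta\in L_q(\R^n_+)$ with mean zero and support in $\overline{Q_3}$, with the following properties. The field $\Bog\zeta$ is supported in $\overline{Q_4}$, vanishes at $y_n=0$, and has divergence $\zeta$. Moreover $\|\Bog\zeta\|_{i+1,q}\le C\|\zeta\|_{i,q}$ for $i=0,1$, with norms on $\R^n_+$.
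\end{lemma}

\begin{proof}
Take $\varrho\in C_c^\infty(B_{1/8}(0))$ with integral $1$ and let $b(y)=y_n\int\zeta(y+y_nz)\varrho(z)\,dz$. Then
\[
\partial_ib(y)=\int\zeta(y+y_nz)\varrho_i(z)\,dz,
\]
where $\varrho_i=-\partial_i\varrho$ for $i<n$ and $\varrho_n=(1-n)\varrho-z\cdot\nabla\varrho-\partial_n\varrho$. By Minkowski's inequality $b$ obeys the required bounds. It vanishes at $y_n=0$ and outside $Q_{7/2}$. The function $\zeta-\partial_nb$ has mean zero. Since $\int\varrho_n=1$, it has zero trace on $\partial Q_4$ if $\zeta\in W^1_q(\R^n_+)$. Define $\Bog\zeta$ as $be_n$ plus the classical Bogovski\u{\i} operator of $Q_4$ \cite[Section~III.3]{Ga} applied to $\zeta-\partial_nb$.
\end{proof}

\section{The local resolvent problems}\label{sec:local}

Robin conditions in the half space were studied by Saal \cite{Sa}. We derive the version we need from the Dirichlet case. A solution operator is called \emph{consistent} if, for data admissible for two exponents, the two solutions coincide.

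\begin{lemma}\label{lem:half}
Let $\lambda\in\Sigma_\theta$, $|\lambda|\ge1$ and $\alpha\in[0,\infty]$. For $F\in L_q$, $G\in W^1_q$ and $H\in W^2_q$ on $\R^n_+$, the problem
\[
\lambda U-\Delta U+\nabla P=F,\quad\dv U=0\quad(y_n>0),\qquad
\alpha(U'-H)-\partial_nU'=G,\quad U^n=0\quad(y_n=0)
\]
has a unique solution $(U,\nabla P)\in W^2_q\times L_q$. The solution operator is consistent, and
\[
[U]_{2,q}+\|\nabla P\|_q\le C(n,q,\theta)\bigl(\|F\|_q+[G]_{1,q}+[H]_{2,q}\bigr).
\]
For finitely many given exponents and small $\kappa$, the same assertions hold for \eqref{eq:flat}.
\end{lemma}

\begin{proof}
Farwig and Sohr \cite[Theorem~1.3]{FS} solve the half space problem with zero Dirichlet data and $\dv U=\zeta$, consistently and with the bound $C(\|F\|_q+\|\nabla\zeta\|_q+|\lambda|\|\zeta\|_{(\widehat W^1_{q'})'})$. Applied to $U-(H,0)$, with $\zeta=-\dv'H$, this gives a solution $(U_\infty,P_\infty)$ for $\alpha=\infty$.

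For $\alpha=0$, solve the scalar problems $(\lambda-\Delta)V=F$ with $V^n=0$ and $-\partial_nV'=G$ at $y_n=0$. Let $\nabla\phi$ be the gradient part of $V$. Reflecting $V'$ evenly and $V^n$ oddly shows $[\nabla\phi]_{2,q}\le C[V]_{2,q}$ and $\partial_n\phi=0$ at $y_n=0$. So $U_0=V-\nabla\phi$, $P_0=(\lambda-\Delta)\phi$ is a solution.

Let $0<\alpha<\infty$. By density we may take smooth data with bounded support. Now put $(V,\Pi)=(U_\infty-U_0,P_\infty-P_0)$, which solves the equations with zero force. Apply the Fourier transform in $y'$, and write $\Lambda=\sqrt{\lambda+|\xi|^2}$ and $p_\xi=\xi\xi^T/|\xi|^2$. Then $(I-p_\xi)\widehat V'$ is a multiple of $e^{-\Lambda y_n}$, and $\widehat V^n$ is a multiple of $e^{-|\xi|y_n}-e^{-\Lambda y_n}$. Together with $i\xi\cdot\widehat V'=-\partial_n\widehat V^n$ this gives
\[
-\partial_n\widehat V'=(\Lambda+|\xi|p_\xi)\widehat V'\qquad(y_n=0).
\]
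Since $\operatorname{Re}\Lambda\ge c(|\lambda|^{1/2}+|\xi|)$, the symbols
\[
m_1=\frac\alpha{\alpha+\Lambda+|\xi|},\qquad m=\frac\alpha{\alpha+\Lambda}(I-p_\xi)+m_1p_\xi
\]
satisfy Mikhlin's condition on $\R^{n-1}$ uniformly in $\alpha$ and $\lambda$. Regard them as operators and set $U=U_0+(mV',m_1V^n)$ and $\nabla P=\nabla P_0+m_1\nabla\Pi$. The interior equations and the estimate hold. At $y_n=0$ we have $(\alpha-\partial_n)mV'=\alpha V'=\alpha(H-U_0')$, which gives the boundary condition.

Uniqueness follows from existence for $q'$ and \eqref{eq:green}. The last assertion follows from \eqref{eq:pert} by a Neumann series.
\end{proof}

The next lemma raises the integrability of a solution without losing a power of $\lambda$.

\begin{lemma}\label{lem:local}
Let $s<r$, let $\kappa$ be small, and let $\lambda\in\Sigma_\theta$, $|\lambda|\ge1$. Every $L_s$-solution of \eqref{eq:R} with $f\in L_r(D_j^3)$ and $g\in W^1_r(D_j^3)$ satisfies
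\[
[u]_{2,r;D_j^2}\le C\bigl(\|f\|_{r;D_j^3}+[g]_{1,r;D_j^3}+|\lambda|\|u\|_{1;D_j^3}\bigr),
\]
with $C$ independent of $j$, $\lambda$ and $\alpha$.
\end{lemma}

\begin{proof}
We work with \eqref{eq:flat}. Let $2\le\rho<\rho'<3$ and $\delta=\rho'-\rho$. Take $\psi\in C_c^\infty((-\rho',\rho')^n)$ with $\psi=1$ on $Q_\rho$ and $|\nabla^i\psi|\le C\delta^{-i}$. Normalize $P$ to have mean zero on $Q_{\rho'}$. The function $\zeta=\nabla\psi\cdot U=\dv(\psi U)$ has mean zero, and $(\psi U-\Bog\zeta,\psi P)$ solves a system \eqref{eq:flat} on $\R^n_+$. Its data have bounded support. They consist of $\psi F$ and $\psi G$, of commutators with $\psi$, and of terms controlled by $[\Bog\zeta]_{2,r}$. The commutators involve $U,\nabla U,P$ in the interior equation and only $U$ in the boundary condition. No term contains $\alpha$, because $\Bog\zeta$ vanishes at $y_n=0$.

Choose $s=r_0<\dots<r_l=r$ with $1/r_{i-1}-1/r_i<1/n$. If $(U,P)\in W^2_{r_{i-1}}\times W^1_{r_{i-1}}$ on $Q_{\rho'}$, then by Sobolev's embedding these data lie in $L_{r_i}\times W^1_{r_i}$. Uniqueness and consistency in Lemma~\ref{lem:half} give $(U,P)\in W^2_{r_i}\times W^1_{r_i}$ on $Q_\rho$. Hence $X(\rho)=[U]_{2,r;Q_\rho}$ is finite for all $\rho<3$.

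Put $r_-=r_{l-1}$. Lemma~\ref{lem:bog} and Sobolev's embedding give
\[
[\Bog\zeta]_{2,r}\le C\bigl(|\lambda|\|\zeta\|_{r_-}+|\lambda|^{1/2}\|\zeta\|_r+\|\zeta\|_{1,r}\bigr).
\]
We have $\nabla P=J^T(f-\lambda u+\Delta u)\circ\Phi_j$ and $L_{r_-}(Q_{\rho'})\subset W^{-1}_r(Q_{\rho'})$. So Ne\v cas' inequality yields, with norms on $Q_{\rho'}$,
\[
\|P\|_r\le C\|\nabla P\|_{W^{-1}_r}\le C\bigl(\|F\|_r+|\lambda|\|U\|_{r_-}+\|U\|_{1,r}\bigr).
\]
Let $Y$ be the expression in parentheses in the assertion. Lemma~\ref{lem:half} now shows
\[
X(\rho)\le C\delta^{-2}\bigl(Y+\|U\|_{1,r;Q_{\rho'}}+|\lambda|^{1/2}\|U\|_{r;Q_{\rho'}}+|\lambda|\|U\|_{r_-;Q_{\rho'}}\bigr).
\]
For $0<\eta<1$, each of the last three terms is at most $\eta X(\rho')+C\eta^{-a}Y$ with a fixed $a$. For the first this is the Gagliardo--Nirenberg inequality. For the second, use in addition $2|\lambda|^{1/2}\le\eta|\lambda|+\eta^{-1}$. For the third, interpolate between $L_1$ and $L_r$. Choosing $\eta=c\delta^2$ we get
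\[
X(\rho)\le\tfrac12X(\rho')+C(\rho'-\rho)^{-2a-2}Y .
\]
The standard iteration lemma \cite[Lemma~V.3.1]{Gi} on $[2,\frac52]$ gives $X(2)\le CY$.
\end{proof}

\begin{proposition}\label{prop:corr}
Let $\lambda\in\Sigma_\theta$ with $|\lambda|\ge\lambda_0(n,q,\theta,\kappa)$, and let $\alpha\in[0,\infty]$. Let $g\in W^1_q$ and $h\in W^2_q$ with $\nu\cdot h=0$ on $\pO$, and put $\Theta=[h]_{2,q}+[g]_{1,q}$. There are $v\in W^2_q\cap L_{q,\sigma}$, $\pi\in W^1_q$, $F\in L_q(S_4)$ and $e\in W^1_q$, depending linearly and consistently on $(h,g)$, such that
\begin{gather*}
\lambda v-\Delta v+\nabla\pi=F\ \text{ in }\Omega,\qquad\alpha(v-h)+\cB v=\Pi_\tau(g+e)\ \text{ on }\pO,\\
[v]_{2,q}+\|\nabla\pi\|_q\le C\Theta,\qquad\|F\|_q+[e]_{1,q}\le C\kappa\Theta,
\end{gather*}
where $C=C(n,q,\theta)$.
\end{proposition}

\begin{proof}
Fix $j$. Let $(V,P)$ solve the unperturbed problem of Lemma~\ref{lem:half} with zero force, $H=(\varphi_jh)'\circ\Phi_j$ and $G=(\varphi_j\Pi_\tau g)'\circ\Phi_j$. Normalize $P$ to have mean zero on $Q_3$, and put $\Theta_j=[H]_{2,q}+[G]_{1,q}$. Fix $\psi\in C_c^\infty((-3,3)^n)$ with $\psi=1$ on $Q_2$ and set
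\[
\zeta=\nabla\psi\cdot V,\qquad\widetilde V=\psi V-\Bog\zeta,\qquad\widetilde P=\psi P .
\]
This pair solves the same problem up to the interior and boundary errors
\[
-2(\nabla\psi\cdot\nabla)V-(\Delta\psi)V+P\nabla\psi-(\lambda-\Delta)\Bog\zeta,\qquad-(\partial_n\psi)V'+\partial_n(\Bog\zeta)'.
\]
Measure these in $\|\cdot\|_q$ and $[\cdot]_{1,q}$. All terms except $P\nabla\psi$ and $\lambda\Bog\zeta$ are bounded by $C[V]_{1,q}\le C|\lambda|^{-1/2}\Theta_j$.

The two remaining terms are $o(1)\Theta_j$ as $|\lambda|\to\infty$, uniformly in $\alpha$ and in the data. Indeed, take any sequence of such half space problems with $|\lambda|\to\infty$ and $\Theta_j\le1$. Then $V$ is bounded in $W^2_q$ and tends to $0$ in $L_q$, so $\Delta V\rightharpoonup0$. The fields $\lambda V$ and $\nabla P$ are the Helmholtz components of $\Delta V$ in $L_q(\R^n_+)$, so they tend weakly to $0$ too. By Rellich's theorem, $P\to0$ in $L_q(Q_3)$ and $\lambda\Bog\zeta\to0$ in $L_q$.

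For large $|\lambda|$ the errors are thus at most $\kappa\Theta_j$. Define $(v_j,\pi_j)$ from $(\widetilde V,\widetilde P)$ by \eqref{eq:piola}. By \eqref{eq:pert} this adds errors of size $C\kappa\Theta_j$. A boundary error $E$ in the chart corresponds to the tangent field $J(E,0)$. Everything is supported in $\overline{D_j^4}$, and $v_j\in L_{q,\sigma}$ by Lemma~\ref{lem:sol}. It remains to sum over $j$, using the bounded overlap and $\sum_j\Theta_j^q\le C\Theta^q$.
\end{proof}

\section{Solvability: Proof of Theorem~\ref{thm:gen} and of sufficiency in Theorem~\ref{thm:res}}\label{sec:suff}

Write $\|(f,g)\|=\|f\|_q+[g]_{1,q}$. For $f\in L_{q,\sigma}$ and $g\in W^1_q$, apply Proposition~\ref{prop:corr} to the data $(-R_\lambda f,\,g-AR_\lambda f)$ and put $u=R_\lambda f+v$. By Lemma~\ref{lem:PS} we have $u\in W^2_q\cap L_{q,\sigma}$, and for large $|\lambda|$,
\begin{equation}\label{eq:param}
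\begin{gathered}
\lambda u-\Delta u+\nabla\pi=f+F,\qquad\alpha u+\cB u=\Pi_\tau(g+e),\qquad F\in L_q(S_4),\\
[u]_{2,q}+\|\nabla\pi\|_q\le C\|(f,g)\|,\qquad\|(F,e)\|\le C\kappa\|(f,g)\| .
\end{gathered}
\end{equation}
The constant $C$ is independent of $\kappa$, $\alpha$ and $\lambda$. No global assumption on $\Omega$ has been used so far.

\begin{proof}[Proof of Theorem~\ref{thm:res}, {\upshape(i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)}]
Only (ii)$\Rightarrow$(iii) needs proof. After dilation, $\Hq$ holds with a width $\rho\ge4$. Decompose $F=f_1+\nabla\pi_1$ by \eqref{eq:open}. Then $(u,\nabla\pi-\nabla\pi_1)$ solves \eqref{eq:R} with data $(f+f_1,g+e)$. Here $f_1\in L_{q,\sigma}$, and $\|(f_1,e)\|\le\frac12\|(f,g)\|$ if $\kappa$ is small. Repeat the construction with $-(f_1,e)$, and so on. The resulting series converges geometrically to a solution satisfying \eqref{eq:E}.
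\end{proof}

\begin{lemma}\label{lem:uniq}
Let $K>0$. For large $\lambda\in\Sigma_\theta$, uniformly in $\alpha$, an $L_q$-solution of \eqref{eq:R} with $f=g=0$ is zero if
\[
\|\nabla p\|_q\le K\|\Dv(\chi_\eps\Dm(u))\|_q,\qquad\eps=|\lambda|^{-1/2}.
\]
\end{lemma}

\begin{proof}
The sets $S_\eps\cap D_j^2$ cover $S_\eps$ and have measure at most $C\eps$. H\"older's inequality and Lemma~\ref{lem:local} with $r=2q$ give
\[
[u]_{2,q;S_\eps}\le C\eps^{1/(2q)}|\lambda|\|u\|_q .
\]
By hypothesis $\|\nabla p\|_q\le C[u]_{2,q;S_\eps}$. Consequently the field $w=(1-\chi_\eps)u\in W^2_q(\R^n)$ satisfies $\|(\lambda-\Delta)w\|_q\le C[u]_{2,q;S_\eps}$. The resolvent estimate on $\R^n$ yields
\[
|\lambda|\|u\|_q\le|\lambda|\|w\|_q+|\lambda|\|\chi_\eps u\|_q\le C[u]_{2,q;S_\eps}\le C\eps^{1/(2q)}|\lambda|\|u\|_q .
\]
So $u=0$ and $\nabla p=0$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
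Let $\tP$ be the projection onto $L_{q,\sigma}$ along $\cG$. For a solution of the homogeneous problem with $\nabla p\in\cG$, Lemma~\ref{lem:sol} gives
\[
\nabla p=(I-\tP)\Delta u=(I-\tP)\Dv(\chi_\eps\Dm(u)).
\]
Thus uniqueness follows from Lemma~\ref{lem:uniq}.

For existence, apply \eqref{eq:param} to $(\tP f,g)$. The gradient $\nabla\pi$ need not lie in $\cG$, and its component $k=\tP\nabla\pi$ need not be small. However $k\in L_{q,\sigma}\cap G_q$, so Lemma~\ref{lem:PS}(iii) applies. Let $(v_1,\pi_1,F_1,e_1)$ be given by Proposition~\ref{prop:corr} for the data $(-\chi_\delta k/\lambda,-Ak/\lambda)$, where $0<\delta<1$. Integration in the charts gives $\|k\|_{q;S_\delta}\le C\delta^{1/q}\|k\|_{1,q}$. Hence these data have size
\[
\Theta\le\bigl(C\delta^{1/q}+C_\delta|\lambda|^{-1/2}\bigr)\|(f,g)\| .
\]
The velocity $u+k/\lambda+v_1$ and the pressure gradient $(I-\tP)(f+\nabla\pi)\in\cG$ solve \eqref{eq:R} with data
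\[
(f,g)+(F+F_1-\nabla\pi_1,\ e+e_1).
\]
Choose first $\kappa$, then $\delta$, then $\lambda_0$, so that the error has norm at most $\frac12\|(f,g)\|$. A Neumann series completes the proof.
\end{proof}

\section{Necessity of the collar condition: Proof of Theorem~\ref{thm:res}}\label{sec:nec}

The next proposition is used with $s=q$ for Theorem~\ref{thm:res} and with $s=2$ for Theorem~\ref{thm:sg}.

\begin{proposition}\label{prop:nec}
Let the boundary condition be frictional and put $X=L_{q,\sigma}\cap L_{s,\sigma}$. Suppose there are a constant $C_*$ and arbitrarily large $\lambda>0$ such that, for every $f\in X$ and $g=0$, problem \eqref{eq:R} has an $L_s$-solution with
\begin{equation}\label{eq:hyp}
u\in X,\qquad\lambda\|u\|_t\le C_*\|f\|_t\quad\text{for }t\in\{q,s\}.
\end{equation}
Then for every $\rho>0$ there is $C$ such that
\[
\|k\|_{q';S_\rho}\le C\|h\|_{q'}
\]
whenever $k\in L_{s',\sigma}$, $h\in L_{q'}$, and $k-h$ annihilates $X$.
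\end{proposition}

\begin{proof}
Let $r=2\max\{q,s\}$ and dilate so that Lemma~\ref{lem:local} applies. We may assume that $\rho\ge5$ and that $k,h$ are real. Constants may now depend on $\alpha$ and $\rho$. The letter $t$ stands for $q$ or $s$.

\emph{Step 1: Smoothing.}
Fix a large $\mu>0$ and let $T=\mu R_\mu$. By Lemma~\ref{lem:PS}, $Tk\in L_{s',\sigma}$ and $Tk-Th$ annihilates $X$. In particular $Tk-Th$ is a gradient, so $\Delta Tk=\Dv\Dm(Tk)=\Dv\Dm(Th)$. Therefore
\[
\|k-Tk\|_{q'}=\mu^{-1}\|\Delta Tk\|_{q'}\le C\|h\|_{q'}.
\]
We may thus replace $(k,h)$ by $(Tk,Th)$ and assume in addition
\begin{equation}\label{eq:smooth}
k\in\cD^{\rm PS}_{s'},\qquad h\in W^2_{q'},\qquad\Delta k=\Dv\Dm(h).
\end{equation}
We have to show $\|k\|_{q';S_\rho}\le CN$, where $N=\|h\|_{2,q'}$.

In Steps 2 and 3 we consider an arbitrary splitting
\begin{equation}\label{eq:split}
k=k_1+k_2\ \text{ on }\pO,\qquad N_1=\|k_1\|_{2,q'}<\infty,\qquad N_2=\|k_2\|_{2,s'}<\infty .
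\end{equation}

\emph{Step 2: Boundary layers.}
Put
\[
m=0,\quad\tau(w)=Mw\quad\text{if }\alpha<\infty,\qquad\qquad m=1,\quad\tau(w)=-\Dm(w)\nu\quad\text{if }\alpha=\infty .
\]
In both cases $\tau(u)=-\Dm(u)\nu$ for solutions of \eqref{eq:R} with $g=0$.

Let $\gamma_j\in C_c^\infty((-2,2)^{n-1};\R^{n-1})$, with only finitely many nonzero, and let $c=(c_j)$, $c_j=\|\gamma_j\|_{3,\infty}$. Fix $\beta\in C_c^\infty((-1,1))$ equal to $1$ near $0$. For $0<\eps\le1$ put $\beta_\eps(y_n)=\frac{y_n^{m+1}}{m+1}\beta(y_n/\eps)$. Transport the divergence free fields
\[
\bigl(\gamma_j(y')\,\partial_n\beta_\eps(y_n),\ -\dv'\gamma_j(y')\,\beta_\eps(y_n)\bigr)
\]
to $\Omega$ by \eqref{eq:piola}, and call their sum $w_\eps$. Then $w_\eps\in W^2_\infty\cap X$, and $w_\eps-w_1$ has compact support in $\Omega$. For $\lambda=\eps^{-2}$ it follows that
\[
f=\lambda w_\eps-\Delta(w_\eps-w_1)\in X,\qquad\lambda\|w_\eps\|_t+\|f\|_t\le C\eps^{m-2+1/t}\|c\|_{\ell_t}.
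\]
Take $\lambda$ as in the hypothesis, let $(u,\nabla p)$ be a solution for this $f$ satisfying \eqref{eq:hyp}, and put $v=u-w_\eps$. Then $(v,\nabla p)$ solves \eqref{eq:R} with force $\Delta w_1$. Its boundary datum is $0$ if $m=1$, and $-(\alpha w_1+\cB w_1)$ if $m=0$. These data do not depend on $\eps$. Taking the $\ell_t$-norm over $j$ in Lemma~\ref{lem:local}, we obtain
\[
\bigl\|([v]_{2,r;D_j^2})_j\bigr\|_{\ell_t}\le C\bigl(\eps^{m-1}\|c\|_{\ell_t}+\lambda\|v\|_t\bigr)\le C\eps^{m-2+1/t}\|c\|_{\ell_t}.
\]
The trace inequality gives
\[
\|\nabla^mv\|_{r;\Gamma_j^2}\le C\eps^{-1/r}\bigl(\|\nabla^mv\|_{r;D_j^2}+\eps\|\nabla^{m+1}v\|_{r;D_j^2}\bigr)\le C\eps^{2-m-1/r}[v]_{2,r;D_j^2}.
\]
Since $r\ge2t$, we conclude that
\begin{equation}\label{eq:small}
\|\tau(v)\|_{t;\pO}\le C\eps^{1/t-1/r}\|c\|_{\ell_t}\le C\eps^{1/r}\|c\|_{\ell_t}.
\end{equation}
On the other hand, $\dual{\nabla p}k=0$ and $\lambda u-f\in X$. So \eqref{eq:green} and \eqref{eq:smooth} give
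\begin{equation}\label{eq:obs}
\Bigl|\int_\pO\tau(u)\cdot k\Bigr|=\bigl|\dual{\lambda u-f}h-\dual u{\Delta k}\bigr|\le C_\eps N\|c\|_{\ell_q}.
\end{equation}

Now $\tau(u)-\tau(v)=\tau(w_1)$, which we can compute. Let $a_j=(1+|\nabla'\omega_j|^2)^{1/2}$ be the surface element. The $j$-th summand of $\tau(w_1)$ is $a_j^mMJ(\gamma_j,0)$. For $m=0$ this is clear. For $m=1$ it follows from $\nabla_xy_n=-a_j\nu$, because the $j$-th summand of $w_1$ is $y_nJ(\gamma_j,0)+O(y_n^2)$ and $J(\gamma_j,0)$ is tangential. Hence
\[
\int_\pO\tau(w_1)\cdot k=\sum_j\int\gamma_j\cdot b_j\,dy',\qquad b_j=a_j^{m+1}\bigl(J^T(M^Tk)\circ\Phi_j\bigr)'\big|_{y_n=0}.
\]
By \eqref{eq:small} and \eqref{eq:obs}, there are arbitrarily small $\eps$ for which
\begin{equation}\label{eq:weak}
\Bigl|\sum_j\int\gamma_j\cdot b_j\,dy'\Bigr|\le C_\eps N\|c\|_{\ell_q}+C\eps^{1/r}\bigl(N_1\|c\|_{\ell_q}+N_2\|c\|_{\ell_s}\bigr).
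\end{equation}

\emph{Step 3: Control of the boundary values.}
We claim that for every $\eta>0$ there is $C_\eta$ such that all $0\le z\in L_q(\pO)\cap L_s(\pO)$ satisfy
\begin{equation}\label{eq:bdry}
\int_\pO z\,|M^Tk|\le C_\eta N\|z\|_{q;\pO}+\eta Y,\qquad Y=N_1\|z\|_{q;\pO}+N_2\|z\|_{s;\pO}.
\end{equation}
Since $M^Tk$ is tangential, $|b_j|$ is comparable to $|M^Tk|$. Let $\gamma_j^0=(z\circ\Phi_j)\,b_j/|b_j|$ on $(-1,1)^{n-1}\cap\{b_j\ne0\}$, and $\gamma_j^0=0$ elsewhere. It suffices to bound finite sums $\sum_j\int\gamma_j^0\cdot b_j$. Let $\gamma_j=\varrho_\delta*\gamma_j^0$, with an even mollifier of radius $\delta<1$. Then $\|c\|_{\ell_t}\le C_\delta\|z\|_{t;\pO}$. The function $b_j$ is the trace of $k_1+k_2$ multiplied by a uniformly Lipschitz matrix. The trace theorem for $k_i$ and $\nabla k_i$ therefore gives
\[
\Bigl|\sum_j\int(\gamma_j^0-\gamma_j)\cdot b_j\Bigr|=\Bigl|\sum_j\int\gamma_j^0\cdot(b_j-\varrho_\delta*b_j)\Bigr|\le C\delta Y .
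\]
Add \eqref{eq:weak}, and choose first $\delta$ and then $\eps$ small. This proves \eqref{eq:bdry}.

\emph{Step 4: From the boundary to the collar.}
Extend $h$ boundedly to $W^2_{q'}(\R^n)$, and let $h_0$ be the solenoidal part of the extension in $\R^n$. Then $\|h_0\|_{2,q'}\le CN$, and $\Delta h_0=\Delta k$ in $\Omega$ by \eqref{eq:smooth}. Put
\[
Z=k-(1-\chi_1)h_0 .
\]
The field $\Delta Z=\Delta(\chi_1h_0)$ vanishes outside $S_1$, and $\|\Delta Z\|_{q'}\le CN$. Near $\pO$ we have $Z=k$. So \eqref{eq:wein} and \eqref{eq:fric} give
\[
Z\cdot\partial_\nu Z=-k\cdot\cW k\le-c_0|Z|^2+C_0|M^Tk||Z|\qquad\text{on }\pO .
\]
We use Kato's inequality $\Delta(|Z|^2+\delta^2)^{1/2}\ge-|\Delta Z|$, integrate by parts, and let $\delta\to0$. For Lipschitz functions $z\ge0$ with bounded support this gives
\begin{equation}\label{eq:kato}
\int_\Omega\nabla|Z|\cdot\nabla z+c_0\int_\pO|Z|z\le\int_{S_1}|\Delta Z|z+C_0\int_\pO|M^Tk|z .
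\end{equation}

Let $0\le F\in C_c^\infty(S_\rho)$ and $0<\sigma<1$. Let $z\in W^1_2$ be the weak solution of the scalar Robin problem
\[
(\sigma-\Delta)z=F\ \text{ in }\Omega,\qquad\partial_\nu z+c_0z=0\ \text{ on }\pO .
\]
Then $z\ge0$. By the energy estimate with an exponential weight and local elliptic regularity, $z$ and $\nabla z$ are bounded and decay exponentially. Hence \eqref{eq:kato} holds for this $z$. Test the Robin problem with $(z+\delta)^{t-1}-\delta^{t-1}$ and let $\delta\to0$ to obtain
\[
\sigma\|z\|_t^t+\tfrac{4(t-1)}{t^2}\|\nabla z^{t/2}\|_2^2+c_0\|z\|_{t;\pO}^t\le\|F\|_t\|z\|_{t;S_\rho}^{t-1}.
\]
Lemma~\ref{lem:fried}, applied to $z^{t/2}$, yields
\begin{equation}\label{eq:robin}
\sigma^{1/t}\|z\|_t+\|z\|_{t;S_\rho}+\|z\|_{t;\pO}\le C\|F\|_t
\end{equation}
with $C$ independent of $\sigma$. The left side of \eqref{eq:kato} equals $\int|Z|F-\sigma\int|Z|z$. Since $Z\in L_{q'}+L_{s'}$, the last term tends to $0$ as $\sigma\to0$, by \eqref{eq:robin}. Combining \eqref{eq:bdry}--\eqref{eq:robin}, we find for every $\eta>0$
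\begin{equation}\label{eq:collar}
\int_{S_\rho}|Z|F\le C_\eta N\|F\|_q+C\eta\bigl(N_1\|F\|_q+N_2\|F\|_s\bigr).
\end{equation}

\emph{Step 5: Absorption.}
We do not yet know that $Z\in L_{q'}(S_\rho)$. For $L\ge1$ consider therefore the finite quantity
\begin{align*}
\cK&=\min\bigl\{\|Z_1\|_{q';S_\rho}+L\|Z_2\|_{s';S_\rho}:Z=Z_1+Z_2\text{ on }S_\rho\bigr\}\\
&=\sup\Bigl\{\int|Z|F:0\le F\in C_c^\infty(S_\rho),\ \|F\|_q\le1,\ \|F\|_s\le L\Bigr\}.
\end{align*}
The equality expresses the duality of $L_q\cap L_s$ and $L_{q'}+L_{s'}$. If $\nabla\chi_4(x)\ne0$, then $Z$ is harmonic in $B_1(x)\subset S_5$, so $|\nabla Z(x)|\le C\int_{B_1(x)}|Z|$. With Young's inequality it follows that
\[
(\mu-\Delta)(\chi_4Z)=Y_1+Y_2,\qquad\|Y_1\|_{q'}+L\|Y_2\|_{s'}\le C(N+\cK).
\]
Since $\chi_4Z\in\cD_{q'}^{\rm PS}+\cD_{s'}^{\rm PS}$, Lemma~\ref{lem:PS}(i) gives $\chi_4Z=R_\mu Y_1+R_\mu Y_2$. So $k_i=R_\mu Y_i$ is a splitting \eqref{eq:split} with $N_1+LN_2\le C(N+\cK)$. Now \eqref{eq:collar} gives
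\[
\cK\le C_\eta N+C\eta(N+\cK),
\]
with constants independent of $L$. For small $\eta$ we get $\cK\le CN$. Letting $L\to\infty$ in the supremum shows $\|Z\|_{q';S_\rho}\le CN$, and hence $\|k\|_{q';S_\rho}\le CN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}, {\upshape(iv)$\Rightarrow$(i)}]
Proposition~\ref{prop:nec} with $s=q$ gives
\[
\|k\|_{q';S_\rho}\le C\|k+\nabla\phi\|_{q'}\qquad(k\in L_{q',\sigma},\ \nabla\phi\in G_{q'}).
\]
For $F\in L_q(S_\rho)$, the functional $k+\nabla\phi\mapsto\dual Fk$ is thus well defined and bounded. By the Hahn--Banach theorem it is represented by some $f\in L_q$. Then $f\in G_{q'}^\perp=L_{q,\sigma}$ and $F-f\in L_{q',\sigma}^\perp=G_q$.
\end{proof}

\section{The Stokes semigroup: Proof of Theorem~\ref{thm:sg}}\label{sec:sg}

The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are trivial.

\begin{proof}[Proof of {\upshape(ii)$\Rightarrow$(iii)}]
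Let $\Pq$ hold with width $\rho$. For $u\in\cD_q$ and $0<\delta\le\rho$ define
\[
\cA_qu=\Delta u-(I-\PP_q)\Dv(\chi_\delta\Dm(u)).
\]
A change of the cut-off changes $\Dv(\chi_\delta\Dm(u))$ by an $L_q$-limit of fields in $C_{c,\sigma}^\infty(S_\rho)$, so it does not affect $\cA_q$. By Lemma~\ref{lem:sol}, $\cA_q$ maps $\cD_q$ boundedly into $L_{q,\sigma}$ and agrees with $\cA_2$ on $\cD_q\cap\cD_2$. Its domain contains $C_{c,\sigma}^\infty$ and is therefore dense.

Fix $\theta<\pi$ and dilate so that $\rho\ge4$ and $\kappa$ is small. Lemma~\ref{lem:uniq} shows that $\lambda-\cA_q$ is injective for large $\lambda\in\Sigma_\theta$. For $t\in\{2,q\}$ use \eqref{eq:param} to define $\mathcal E(f,g)=(\PP_tF,e)$ on $L_{t,\sigma}\times W^1_t$, where $\PP_2=\PP$. These two operators are consistent and have norm at most $\frac12$. The pair $(u,\nabla\pi-(I-\PP_t)F)$ solves \eqref{eq:R} with data $(I+\mathcal E)(f,g)$. The Neumann series for $(I+\mathcal E)^{-1}$ thus gives consistent linear solution operators for \eqref{eq:R} which satisfy \eqref{eq:E}.

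For $f\in L_{2,\sigma}\cap L_{q,\sigma}$ and $g=0$, the velocity so obtained is $(\lambda-\cA_2)^{-1}f$. It lies in $\cD_2\cap\cD_q$ and hence solves $(\lambda-\cA_q)u=f$. By density $\lambda-\cA_q$ is onto, and $\|\lambda(\lambda-\cA_q)^{-1}\|\le C$. Since $\theta$ was arbitrary, $\cA_q$ generates an analytic semigroup of angle $\pi/2$. The resolvents of $\cA_q$ and $\cA_2$ are consistent, and by the contour integral formula so are the semigroups.
\end{proof}

\begin{proof}[Proof of {\upshape(iv)$\Rightarrow$(i)} in the frictional case]
The extended semigroup is exponentially bounded. Taking Laplace transforms, we see that $u=(\lambda-\cA_2)^{-1}f$ satisfies \eqref{eq:hyp} with $s=2$ for all large $\lambda$. Let $F\in C_c^\infty(S_\rho)$, $\psi\in C_c^\infty(\Omega)$ and $\nabla\phi\in G_{q'}$. Proposition~\ref{prop:nec} applies to $k=\PP\psi$ and $h=\psi+\nabla\phi$. Taking the infimum over $\nabla\phi$ gives
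\[
|\dual{\PP F}\psi|=|\dual F{\PP\psi}|\le C\|F\|_q\operatorname{dist}_{L_{q'}}(\psi,G_{q'}).
\]
Hence $\|\PP F\|_q\le C\|F\|_q$. The bound for $\dual{\PP F}\psi$ then extends to all $\psi\in L_{q'}$, which shows $\PP F\in G_{q'}^\perp=L_{q,\sigma}$.
\end{proof}

\section{The examples: Proof of Theorems~\ref{thm:counter} and~\ref{thm:sector}}\label{sec:ex}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Step 1: The domain.}
For $N\in\mathbb N$ put $\ell=100N^2$ and $H=N\ell$. In the $(x_1,x_2)$-plane of $\R^n$ consider the boundaries of the $N$ nested rectangles
\[
[-\ell-100i,\ \ell+100i]\times[0,\ H+100i],\qquad i=1,\dots,N.
\]
Call their union the $N$-th block. Translate the blocks along the $x_1$-axis so that their mutual distances exceed $100$. Take the open $1$-neighbourhood in $\R^n$ of the union of the axis and all blocks, and add the open ball of radius $10$ about every corner. Wherever a tube enters a ball, round off the rim by adding a small piece, congruent pieces being used everywhere. The resulting domain $\Omega$ is uniformly $C^\infty$, and $\Omega=S_\rho$ for some $\rho$.

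Suppose that $\Hq$ holds. Theorem~\ref{thm:res} for no slip gives $\Hq$ for every width. So \eqref{eq:open} holds for all $F\in L_q$. With $t=q'$, $k\in L_{t,\sigma}$ and $\nabla\phi\in G_t$ we have $\dual F{\nabla\phi}=\dual{\nabla\pi}{\nabla\phi+k}$, and therefore
\begin{equation}\label{eq:angle}
\|\nabla\phi\|_t\le C\|\nabla\phi+k\|_t .
\end{equation}
We show that \eqref{eq:angle} is false for $t\ne2$.

\emph{Step 2: Test fields.}
We work in the $N$-th block, in its original coordinates. Round the corners of each rectangle by quarter circles of radius $2$. The tube of radius $1$ about the resulting curve lies in $\Omega$. On this tube take the clockwise unit field parallel to the curve, and extend it by zero. It is constant on the straight parts, equals the angular unit field in the bends, and is tangent to the wall of the tube. So it is divergence free in $\R^n$ and, having bounded support, belongs to $L_{t,\sigma}$. Let $k$ be the sum of these $N$ fields.

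Let $\mathcal S$ be the part $|x_1|<\ell$ of the tube about the axis. Let $\mathcal L$ be the union of the parts $50<x_2<H+50$ of the $2N$ vertical tubes. Define $\phi=x_1/\ell$ on $\mathcal S$. On the left tubes of $\mathcal L$ let $\phi$ increase linearly with $x_2$ from $-1$ to $0$, and on the right tubes let it decrease linearly from $1$ to $0$. Extend $\phi$ continuously by the constants $-1,0,1$ to the components of the rest of $\Omega$. Since $k=-Ne_1$ on $\mathcal S$ and $H=N\ell$,
\[
H\nabla\phi=k\ \text{ on }\mathcal L,\qquad H\nabla\phi=-k\ \text{ on }\mathcal S,\qquad\nabla\phi=0\ \text{ elsewhere}.
\]
Outside $\mathcal L\cup\mathcal S$, the support of $k$ consists of an upper part of volume $O(N^3)$ where $|k|\le1$, and a lower part of volume $O(N)$ where $|k|\le N$. Hence
\[
\int_{\mathcal L}|k|^t\asymp N^4,\qquad\int_{\mathcal S}|k|^t\asymp N^{t+2},\qquad\int_{\Omega\setminus(\mathcal L\cup\mathcal S)}|k|^t\le C(N^3+N^{t+1}).
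\]
Thus $\|H\nabla\phi\|_t^t\asymp N^4+N^{t+2}$, whereas
\[
\|H\nabla\phi-k\|_t^t\le C(N^3+N^{t+2}),\qquad\|H\nabla\phi+k\|_t^t\le C(N^4+N^{t+1}).
\]
As $N\to\infty$, the first bound contradicts \eqref{eq:angle} if $t<2$, and the second does so if $t>2$. So $\Hq$, and with it $\Pq$, fails for all $q\ne2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sector}]
Put $a=\beta/\pi$. By Theorem~\ref{thm:sg} we must show that $\Pq$ holds exactly for $q>2a/(a+1)$. We may take the sector to be $\{0<\arg z<\beta\}$. Let $\Psi:\R^2_+\to\Omega$ be conformal with $\Psi(\infty)=\infty$. By the Kellogg--Warschawski theorem \cite[Chapter~3]{Po}, $\Psi'$ extends continuously and without zeros to the real axis. By Schwarz reflection, $\Psi^{1/a}$ extends to a univalent function near $\infty$, with a simple pole there. Hence $|\Psi'(z)|\asymp(1+|z|)^{a-1}$.

The map $F\mapsto\widetilde F=(D\Psi)^TF\circ\Psi$ is unitary from $L_2(\Omega)$ to $L_2(\R^2_+)$ and maps gradients onto gradients. So it transforms $\PP$ into the Helmholtz projection $\PP_+$ of the half plane. Moreover
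\[
\|F\|_q\asymp\|(1+|z|)^\sigma\widetilde F\|_{q;\R^2_+},\qquad\sigma=(a-1)(2/q-1).
\]
By reflection, $\PP_+$ is bounded on $L_q(\R^2_+)$, and off the diagonal its kernel is at most $C|z-\zeta|^{-2}$.

Let $q>2a/(a+1)$ and $F\in C_c^\infty(S_1)$. For $l\ge0$ put $O_l=\{z\in\R^2_+:2^l\le1+|z|<2^{l+1}\}$ and $F_l=1_{O_l}\widetilde F$. By Koebe's theorem, $\operatorname{dist}(\Psi(z),\pO)\ge\frac14|\Psi'(z)|\operatorname{Im}z$. So the support of $F_l$ has area at most $C2^{(2-a)l}$. For $|i-l|\ge2$, the kernel bound and H\"older's inequality give
\[
2^{i\sigma}\|\PP_+F_l\|_{q;O_i}\le C\,2^{i\mu_1+l\mu_2-2\max\{i,l\}}\;2^{l\sigma}\|F_l\|_q,
\]
where
\[
\mu_1=\sigma+\frac2q=\frac{2a}q-a+1,\qquad\mu_2=\frac{2-a}{q'}-\sigma=1-\frac aq .
\]
We have $\mu_1<2$, $\mu_2<2$ and $\mu_1+\mu_2<2$, so the coefficients are summable over $(i,l)$. The terms with $|i-l|\le1$ are controlled by the $L_q$-bound of $\PP_+$. Hence $\|\PP F\|_q\le C\|F\|_q$. The field $\PP F$ annihilates $\nabla C_c^\infty(\overline\Omega)$, which is dense in $G_{q'}$ on sector-like domains \cite[Lemma~12.4]{HS}. So $\PP F\in L_{q,\sigma}$, and $\Pq$ holds.

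Let now $q\le2a/(a+1)$, that is, $\mu_1\ge2$. Given $\rho$, choose a real $F\in C_c^\infty(S_\rho)$ such that the first component of $\widetilde F$ has nonzero integral. The reflected field, whose first component is even and whose second is odd, has nonzero integral over $\R^2$. Its gradient part is asymptotic to a nonzero dipole field. Thus $|\PP_+\widetilde F(z)|\asymp|z|^{-2}$ for large $|z|$. Since $\int_{|z|>1}|z|^{(\sigma-2)q}\,dz=\infty$, we get $\PP F\notin L_q$, and $\Pq$ fails.
\end{proof}

\end{document}
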